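# Spirals in a Faraday System: Existence and the Law of Flow-Driven Rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotation of spirals in a vertically vibrated fluid layer has been attributed to a radial mean flow generated at the wall. The supporting theory is a phase-diffusion estimate that takes the spiral for granted. We prove that the full two-dimensional order-parameter model has rigidly rotating spirals in a large cell near onset, with any number of arms and any nonlinear frequency shift. The result covers weak one-signed flows of any shape and generic flows of any scaled strength. To leading order, the number of arms times the angular velocity equals the mean of the flow weighted by the wave intensity. For a weak wall flow of magnitude $u_0$ and width $\xi^{-1}$, this fixes the coefficient in the earlier estimate $u_0\xi^{-1}$ and replaces it by $u_0\xi^{-3}$ when the layer is thin. Without the flow, rotation at this order is impossible.

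## 1. Introduction

Rolls created by a stationary or parametric instability do not travel by themselves, so the steady rotation of a spiral made of such rolls needs a cause. In convection, Cross and Tu traced it to a conflict between selected wavenumbers [1], and this picture was tested on giant spirals [2]. In the Faraday experiment, Kiyashko et al. attributed it to a radial flow near the wall [3]. Tsimring [4] integrated a phase equation across the cell and estimated the rotation frequency to be proportional to $\int u\,dr$, where $u$ is the flow velocity.

A phase equation fails at the core and at the wall. It therefore cannot establish that the spiral exists, and it is least reliable where the flow is strongest. Later studies treated the mean flow generated by the pattern itself [5,6] and left this difficulty open. Rigorous constructions of spirals are available for oscillatory media [7–9], where the frequency comes from the local dynamics. Near a finite-wavenumber instability, axisymmetric and dihedral patterns have been constructed [10,11]. We know of no existence proof for the spirals of [3,4], and of no controlled derivation of their frequency.

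In this paper we supply both. The main obstacle is that the model has no phase invariance, so a spiral couples infinitely many angular harmonics and does not reduce to an ordinary differential equation. Two observations overcome it. First, the rotation makes the polar angle act as a time variable, which controls the high harmonics. Second, nonlinear damping forces the rescaled envelope to vanish at the center, so the core never has to be computed.

The radial amplitude equation and its singular center were studied formally for concentric rolls in [12,13]. Ginzburg–Landau equations with an imaginary potential, like the one found below, also describe superconducting wires [14].

## 2. Spirals in a circular cell

We use the model of [3,4] in polar coordinates $(r,\phi)$,
$$
\psi_t=\gamma\psi^*-\nu\psi-(1+i\alpha)|\psi|^2\psi+i\kappa(\nabla^2+1)\psi-u(r)\psi_r . \tag{1}
$$
The forcing $\gamma>0$, the dispersion $\kappa\ne0$ and the frequency shift $\alpha$ are fixed real numbers.

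As in [4], the cell $r<r_0$ has an absorbing rim, $\nu=\nu_0+V(r-r_0)$. Here $V$ is a fixed nondecreasing function, zero for negative arguments and positive for positive ones, such as a linear ramp. In place of the periodic box of [4] we set $\psi=0$ at $r=R$, for any $R$ with $r_0+2\le R\le 2r_0$.

We let $r_0\to\infty$ with
$$
\delta=1/r_0,\quad \rho=\delta r,\quad \gamma-\nu_0=\delta^2\mu,\quad u=\delta^2U(\rho),\quad D=2\kappa^2/\gamma, \tag{2}
$$
where $\mu$ and the real function $U\in C[0,2]$ are fixed. Growth, saturation, advection and diffusion across the cell then act on the same time scale. Only the values of $U$ on $[0,1]$ enter the results.

Fix an integer $m\ge1$. By a *rotating wave* we mean a solution $\psi(r,\phi-\Omega t)$ of (1), with $\psi\in H^2\cap H^1_0$, that changes sign under $\phi\to\phi+\pi/m$.

A *profile* is a complex function $\beta\not\equiv0$ in $H^2(0,1)$, together with a real number $\omega$, such that
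$$
D\beta''+(\mu+i\omega-iU)\beta-\frac3\rho|\beta|^2\beta=0,\qquad \beta(0)=\beta(1)=0. \tag{3}
$$
We extend $\beta$ by zero. With $j=\operatorname{Im}(\beta^*\beta')$, Eq. (3) gives
$$
Dj'=(U-\omega)|\beta|^2,\qquad \omega=\frac{\int_0^1U|\beta|^2d\rho}{\int_0^1|\beta|^2d\rho}. \tag{4}
$$
The linearization of (3) is the real-linear Dirichlet operator
$$
\mathcal Az=Dz''+(\mu+i\omega-iU)z-\frac3\rho\left(2|\beta|^2z+\beta^2z^*\right).
$$
Viewed as an operator on $(\operatorname{Re}z,\operatorname{Im}z)$, it has discrete spectrum, and $\mathcal A(i\beta)=0$. We call the profile *regular* if

- (R1) zero is an algebraically simple eigenvalue of $\mathcal A$;
- (R2) $\omega\ne0$, and $2ik\omega$ is not an eigenvalue for any integer $k\neq0$.

**Theorem 1.** *Let $(\beta,\omega_0)$ be a regular profile and let $m\ge1$. For all sufficiently large $r_0$, Eq. (1) has a rotating wave such that, as $r_0\to\infty$,*
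$$
\Big\|\psi-\frac{2}{\sqrt{rr_0}}\operatorname{Re}\big[\beta(r/r_0)e^{i(r+m\phi)}\big]\Big\|_{H^1}\to0,\qquad m\Omega r_0^2\to\omega_0 . \tag{5}
$$
*In particular,*
$$
m\Omega=(1+o(1))\,\frac{\int u|\psi|^2\,d^2x}{\int|\psi|^2\,d^2x}. \tag{6}
$$

The explicit function in (5) is an $m$-armed spiral whose number of turns is proportional to $r_0$. Its squared $L^2$ norm tends to $4\pi\int|\beta|^2d\rho>0$, so the relative error vanishes.

The flow is also necessary for rotation on this time scale.

**Theorem 2.** *Consider any sequence of rotating waves with $m$ fixed, $r_0\to\infty$, $\Omega$ bounded and $\|\psi\|_{L^2}$ bounded away from zero. Then $\limsup m|\Omega|r_0^2\le\max_{[0,1]}|U|$. In particular, $\Omega r_0^2\to0$ if $U=0$.*

It remains to know that regular profiles exist. Let $\mu_1\le\mu_2\le\cdots\to\infty$ be the real parts of the Dirichlet eigenvalues of $-D\partial_\rho^2+iU$ on $(0,1)$. The zero envelope is linearly unstable when $\mu>\mu_1(U)$.

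**Theorem 3.**

*(a) A profile exists for every $U$ and every $\mu>\mu_1$ different from all the $\mu_k$.*

*(b) Among the pairs $(\mu,U)\in\mathbb R\times C[0,1]$ with $\mu>\mu_1(U)$, those having a regular profile form an open dense set.*

*(c) For $\mu>D\pi^2$, Eq. (3) with $U=\omega=0$ has a positive solution $\beta_0$. If $\int U_1\beta_0^2\ne0$, then for all small $\varepsilon\neq0$ the flow $U=\varepsilon U_1$ has a regular profile, with*
$$
\omega=\varepsilon\,\frac{\int U_1\beta_0^2\,d\rho}{\int\beta_0^2\,d\rho}+O(\varepsilon^3).
$$

## 3. Envelope of a rotating pattern

All function spaces in $\phi$ below are restricted to functions that change sign under $\phi\to\phi+\pi/m$. Let $\mathbb T$ be the circle, $Q=(0,1)\times\mathbb T$, and $X=L^2((0,2)\times\mathbb T,d\rho\,d\phi)$. We write $\langle p,q\rangle=\operatorname{Re}\int pq^*$ and $\|\cdot\|$ for the real inner product and norm. The measure is $d\rho\,d\phi$ for envelopes and area for fields on the disk. The $L^4$ norm on the disk is $\|\cdot\|_4$, and constants $C$ do not depend on $\delta$.

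Put $s=\sqrt{r/\delta}$, so that $a\mapsto sa$ preserves the norm. For a real field $a$ and an envelope $Z$, define
$$
\mathcal Ea=\tfrac12 s(a-ia_r)e^{-ir},\qquad \mathcal JZ=s^{-1}(Ze^{ir}+\text{c.c.}),
$$
with $\mathcal Ea$ extended by zero outside the disk. If $Z=\mathcal Ea$, then exactly
$$
a=\mathcal JZ,\qquad a_r=\mathcal J(iZ),\qquad 4\|Z\|^2=\|a\|^2+\|a_r\|^2. \tag{7}
$$
Always $\|\mathcal JZ\|\le2\|Z\|$. For fixed $Z,\zeta$ with $\zeta$ supported in $\overline Q$, the Riemann–Lebesgue lemma gives $\langle\mathcal JZ,\mathcal J\zeta\rangle\to2\langle Z,\zeta\rangle$.

Write $\psi=a+ib$, $L=\nabla^2+1$ and $h_1+ih_2=(1+i\alpha)|\psi|^2\psi$. We study the forced Dirichlet problem
$$
-\Omega a_\phi+\kappa Lb+Va+h_1=\delta^2f_1, \tag{8a}
$$
$$
-\Omega b_\phi-\kappa La+(2\gamma+V)b+h_2=\delta^2f_2. \tag{8b}
$$
Rotating waves are its solutions with $f=f_1+if_2=\mu\psi-U\psi_r$. Its limit will be
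$$
-\frac\omega mB_\phi-DB_{\rho\rho}+\frac3\rho|B|^2B=F\quad\text{in }Q. \tag{9}
$$
A *weak solution* of (9) is a distributional solution in $L^2(\mathbb T;H^1_0(0,1))$ with $\int_Q|B|^4/\rho<\infty$. Let $\mathcal H$ be the space of $B\in L^2(\mathbb T;H^2\cap H_0^1(0,1))$ with $B_\phi\in L^2(Q)$, extended by zero to $\rho>1$.

**Lemma 1.** *For $F\in X$ and $\omega\ne0$, Eq. (9) has exactly one weak solution $S(F,\omega)$. The map $S$ is smooth with values in $\mathcal H$, and $B=S(F,\omega)$ satisfies*
$$
-\frac\omega m\|B_\phi\|^2=\langle F,B_\phi\rangle. \tag{10}
$$

*Proof.* Subtract the equations for two weak solutions, and test with their difference smoothed in $\phi$ by an even mollifier. The $\phi$-derivative contributes nothing. After the mollifier is removed, monotonicity of $z\mapsto|z|^2z$ shows that the difference has zero $\rho$-derivative. This proves uniqueness.

The space $\mathcal H$ embeds compactly in $X$ and continuously in $C(\mathbb T;H^1_0)$. Hence $|B|^2\le C\rho\|B\|_{\mathcal H}^2$, and the left side of (9) is a smooth map $\mathcal H\to L^2(Q)$. Its linear part is invertible by Fourier series. The derivative of the cubic term is bounded and nonnegative on $L^2$. The full derivative is thus injective and Fredholm of index zero, hence invertible. So the set of $F$ with a solution in $\mathcal H$ is open, and the solution depends smoothly on $(F,\omega)$.

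This set contains zero. To see that it is closed, put
$$
I(\phi)=\int_0^1\Big(\frac D2|B_\rho|^2+\frac{3}{4\rho}|B|^4\Big)d\rho,\qquad I'=\operatorname{Re}\int_0^1\Big(F+\frac\omega mB_\phi\Big)B_\phi^*\,d\rho .
$$
Integrating $I'$ over $\mathbb T$ gives (10), which bounds $\|B_\phi\|$ and then $\int|I'|$. Testing (9) with $B$ bounds $\int I$. Therefore $I$ and $|B|^2/\rho$ are uniformly bounded, and (9) bounds $B$ in $\mathcal H$ in terms of $\|F\|$. These bounds let us pass to the limit in (9) along any convergent sequence of forcings. ∎

**Lemma 2.** *Let $\psi$ solve (8) along a sequence $\delta\to0$, with $\|f\|\le C$ and $m\Omega/\delta^2\to\omega\ne0$.*

*(i) Along a subsequence, $\mathcal Ea\to B$ strongly in $X$, where $B=0$ for $\rho>1$, and $\|b\|_{H^1}+\|a_\phi/r\|\to0$.*

*(ii) If also $f_1=\mathcal JF_\delta$ with $F_\delta\to F$ in $X$, then $B=S(F,\omega)$.*

*Proof. Step 1: energy bounds.* Form (8a) $+\,i\,$(8b), multiply by $\psi^*$ and integrate. The real and imaginary parts are
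$$
2\gamma\|b\|^2+\|V^{1/2}\psi\|^2+\|\psi\|_4^4=\delta^2\langle f,\psi\rangle, \tag{11}
$$
$$
\kappa(\|\nabla\psi\|^2-\|\psi\|^2)=\langle\Omega\psi_\phi+\delta^2f,i\psi\rangle-2\gamma\langle a,b\rangle-\alpha\|\psi\|_4^4. \tag{12}
$$
Since $R\le2/\delta$, we have $\|\psi\|\le C\delta^{-1/2}\|\psi\|_4$ and $\|\Omega\psi_\phi\|\le C\delta\|\nabla\psi\|$. Then (11) gives $\|\psi\|_4\le C\delta^{1/2}$, and (11)–(12) give
$$
\|\psi\|_{H^1}\le C,\qquad \|b\|^2+\|V^{1/2}\psi\|^2+\|\psi\|_4^4\le C\delta^2. \tag{13}
$$
In envelope variables the quartic bound reads
$$
\int|s\psi|^4\rho^{-1}d\rho\,d\phi=\delta^{-2}\|\psi\|_4^4\le C. \tag{14}
$$
Pairing (8a) with $b$ and (8b) with $a$, and using (13), we also obtain
$$
\|\nabla b\|\le C\delta,\qquad\|\nabla a\|^2=\|a\|^2+O(\delta). \tag{15}
$$

*Step 2: high angular harmonics.* Let $P_N$ project on the harmonics $e^{in\phi}$ with $|n|\le N$, and let $T_N=\partial_\phi^{-1}(1-P_N)$. This operator is skew-adjoint and commutes with $L$ and $V$. By Parseval's identity its convolution kernel has $L^2$ norm, and hence $L^1$ norm, at most $C(N+1)^{-1/2}$. The same bound therefore holds for $T_N$ on every $L^p$.

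Pair (8a) with $T_Na$, pair (8b) with $-T_Nb$, and add. The damping terms vanish and the two terms containing $L$ cancel. Hölder's inequality leaves
$$
|\Omega|\,\Big|\,\|(1-P_N)a\|^2-\|(1-P_N)b\|^2\Big|\le\frac{C}{\sqrt{N+1}}\big(\delta^2\|f\|\|\psi\|+\|\psi\|_4^4\big). \tag{16}
$$
Since $\omega\ne0$, it follows that
$$
\|(1-P_N)a\|^2\le C\big(\delta^2+(N+1)^{-1/2}\big). \tag{17}
$$

*Step 3: low angular harmonics.* Direct differentiation of $Z=\mathcal Ea$ gives
$$
Z_\rho=\frac{Z^*e^{-2ir}}{2\rho}+\frac{i\delta}{2\rho^2}e^{-ir}(sa)_{\phi\phi}-\frac{i}{2\delta}e^{-ir}sLa .
$$
Fix $N$ and $\eta>0$, and restrict to $\eta\le\rho\le1+2\delta$. There $V$ is bounded. Also $\delta^{-1}|sh_2|\le C\delta|s\psi|^3/\rho$, which is $O(\delta)$ in $L^{4/3}$ by (14). Substituting $La$ from (8b), we find
$$
\partial_\rho P_NZ=P_N\Big[\frac{Z^*e^{-2ir}}{2\rho}-\frac{i(2\gamma+V)}{2\kappa}Y_\delta\Big]+O(\delta)\quad\text{in }L^{4/3}, \tag{18}
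$$
where $Y_\delta=\delta^{-1}sb\,e^{-ir}$.

Both $Z$ and $Y_\delta$ are bounded in $L^2$. Pass to a subsequence on which they have weak limits $B$ and $Y$ in $L^2(Q)$, and extend $B$ by zero. By (18), the finitely many Fourier coefficients of $P_NZ$ are bounded in $C^{1/4}[\eta,1+2\delta]$. Hence $P_NZ\to P_NB$ uniformly on $[\eta,1]\times\mathbb T$. The first term in the bracket then tends weakly to zero. As $N$ and $\eta$ are arbitrary,
$$
Y=\frac{i\kappa}{\gamma}B_\rho\quad\text{in }Q. \tag{19}
$$
In particular $B_\rho\in L^2(Q)$.

*Step 4: strong convergence.* By (13) and the Cauchy–Schwarz inequality, the integral of $a^2$ is at most $C\eta$ over $\rho<\eta$, and at most $C\delta^{1/2}$ over $r_0<r<r_0+1$. Over $r>r_0+1$ it is at most $C\delta^2$, since $V\ge V(1)>0$ there. On $\eta<\rho<1$ write
$$
a-\mathcal JB=\mathcal JP_N(Z-B)+(1-P_N)a-\mathcal J(1-P_N)B .
$$
Let $\delta\to0$, then $N\to\infty$ and $\eta\to0$. Step 3 and (17) give $\|a-\mathcal JB\|\to0$, so $\|a\|^2\to2\|B\|^2$. Now (7) and (15) yield
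$$
4\|Z\|^2+\|a_\phi/r\|^2=\|a\|^2+\|\nabla a\|^2\to4\|B\|^2 .
$$
Together with $\langle Z,B\rangle\to\|B\|^2$ and the bounds on $b$, this proves (i).

*Step 5: the center and the wall.* The functions $sa\,e^{-ir}$ tend weakly to $B$, so (14) implies $\int_Q|B|^4/\rho<\infty$. For almost every $\phi$, the function $B(\cdot,\phi)$ lies in $H^1(0,1)$ and is therefore continuous. Since $\int d\rho/\rho$ diverges at zero, $B(0,\phi)=0$.

On the ring $r_0+1\le r\le r_0+2$, the Hölder bound of Step 3 gives $P_NZ\to P_NB(1,\phi)$ uniformly. On the other hand, (13) gives
$$
\int_{r_0+1}^{r_0+2}\!\!\int\big(P_NZe^{ir}+\text{c.c.}\big)^2d\phi\,dr\le C\delta .
$$
The integral of $\cos^2$ over an interval of unit length has a positive lower bound. Hence $P_NB(1,\cdot)=0$ for all $N$, and $B\in L^2(\mathbb T;H_0^1)$.

*Step 6: the limit equation.* Let $\zeta\in C_c^\infty(Q)$. Then $\|\mathcal J\zeta\|_\infty\le C\delta$, and $L\mathcal J\zeta=\delta\mathcal J(2i\zeta_\rho)+O(\delta^2)$ in $L^2$. Pair (8a) with $\delta^{-2}\mathcal J\zeta$. The term with $V$ vanishes, the rotation term tends to $2(\omega/m)\langle B,\zeta_\phi\rangle$, and the right side tends to $2\langle F,\zeta\rangle$. By (19),
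$$
\kappa\delta^{-2}\langle b,L\mathcal J\zeta\rangle\to2\kappa\langle Y,2i\zeta_\rho\rangle=2D\langle B_\rho,\zeta_\rho\rangle .
$$
Since $|h_1-a^3|\le C|\psi|^2|b|$, this difference contributes at most $C\delta^{-1}\|\psi\|_4^2\|b\|=O(\delta)$.

Finally, $sa-(Be^{ir}+\text{c.c.})$ tends to zero in $L^2$ and is bounded in $L^4$, so it tends to zero in $L^3$. By the Riemann–Lebesgue lemma,
$$
\delta^{-2}\langle a^3,\mathcal J\zeta\rangle=\int_Q\frac{(sa)^3}{\rho}(\zeta e^{ir}+\text{c.c.})\to2\Big\langle\frac3\rho|B|^2B,\zeta\Big\rangle .
$$
Thus $B$ is a weak solution of (9), and Lemma 1 gives (ii). ∎

## 4. Spirals in the full model

*Proof of Theorem 1.* Put $B_0=\beta e^{im\phi}$ and $x_0=(B_0,\omega_0)$. For $x=(Z,\omega)\in X\times\mathbb R$ near $x_0$, define
$$
G(x)=\big(S((\mu-iU)Z,\omega),\ \omega+\langle Z,iB_0\rangle\big).
$$
By (3), $G(x_0)=x_0$. By Lemma 1, $G$ is smooth and $K=G'(x_0)$ is compact.

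We first show that $1-K$ is invertible. An element $(ze^{im\phi},\varpi)$ of its kernel has $ze^{im\phi}\in\mathcal H$ and satisfies
$$
-\frac{\omega_0}{m}z_\phi=\mathcal Az+i\varpi\beta,\qquad\langle z,i\beta\rangle=0,
$$
where $z$ has period $\pi/m$. Expand $(\operatorname{Re}z,\operatorname{Im}z)$ in the harmonics $e^{2ikm\phi}$. Those with $k\ne0$ vanish by (R2). For $k=0$, (R1) forces $\varpi=0$ and $z\in\mathbb R\,i\beta$, so $z=0$. The Fredholm alternative gives invertibility.

The map $\mathcal N(x)=(1-K)^{-1}(G(x)-Kx)$ fixes $x_0$ and has zero derivative there. Choose a closed ball $\mathcal O$ about $x_0$ on which $|\omega|\ge|\omega_0|/2$ and
$$
\|\mathcal N(x)-x_0\|\le\tfrac12\|x-x_0\|. \tag{20}
$$
Let $\Pi$ be the radial retraction onto $\mathcal O$, and $\Pi_1$ the radial retraction onto the unit ball of $L^2$. Consider (8) together with
$$
\Omega=\delta^2\omega/m,\qquad f_1=\mathcal J[(\mu-iU)Z],\qquad f_2=\Pi_1(\mu b-Ub_r), \tag{21}
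$$
$$
x=\Pi\Big((1-K)^{-1}\big[(\mathcal Ea,\ \omega+\langle Z,iB_0\rangle)-Kx\big]\Big). \tag{22}
$$

We solve this system for each small $\delta$ by Schaefer's theorem [15]. It states that a continuous compact map $\mathcal T$ of a Banach space has a fixed point if the solutions of $y=\tau\mathcal Ty$, $0<\tau\le1$, form a bounded set.

Given $(x,\psi)\in X\times\mathbb R\times H_0^1$, evaluate every term of (8) and (21), except the Laplacians, at $(\Pi x,\psi)$. Let $\tilde\psi\in H^2\cap H^1_0$ solve the resulting Poisson problem, and let $\tilde x$ be the right side of (22) at $(\Pi x,\tilde\psi)$. The map $(x,\psi)\mapsto(\tilde x,\tilde\psi)$ is continuous. It is compact because $K$ and the embedding $H^2\subset H^1$ are compact.

If $(x,\psi)=\tau(\tilde x,\tilde\psi)$, then $x$ and $f$ are bounded, and $\psi$ solves (8) with $\nabla^2$ replaced by $\tau^{-1}\nabla^2$. Identity (11) is unchanged, while $\|\nabla\psi\|^2$ in (12) gains the factor $\tau^{-1}\ge1$. So (13) still holds, and the system has a solution.

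Now follow these solutions along any sequence $\delta\to0$. On a subsequence $\omega$ converges, and so does $\mathcal Ea$ by Lemma 2(i). Since $K$ is compact, (22) shows that $x$ converges strongly, on a further subsequence, to some $x_*\in\mathcal O$. Lemma 2(ii) then gives $x_*=\Pi\mathcal N(x_*)$, and (20) forces $x_*=x_0$.

The sequence was arbitrary, so the argument of $\Pi$ in (22) tends to the center of $\mathcal O$ as $\delta\to0$. The argument of $\Pi_1$ tends to zero by (13) and (15). Both retractions are therefore inactive for small $\delta$. Then (22) gives $Z=\mathcal Ea$, and (7) and (21) give $f=\mu\psi-U\psi_r$. Thus $\psi$ is an exact rotating wave.

Because $\beta'$ and $\beta/\rho$ are bounded, $\partial_r\mathcal JB_0-\mathcal J(iB_0)$ and $r^{-1}\partial_\phi\mathcal JB_0$ are $O(\delta)$ in $L^2$. With $Z\to B_0$, Eq. (7) and Lemma 2(i), this proves (5). Equation (6) follows from (4) and (5). ∎

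*Proof of Theorem 2.* Relations (11), (12) and (16) hold for every $\Omega$. Here $\|f\|\le C\|\psi\|_{H^1}$. Put $E=\delta^2\|f\|\|\psi\|$. Equation (11) gives $\|b\|^2+\|\psi\|_4^4\le CE$, and (12) then gives $\|\nabla\psi\|\le C(1+|\Omega|/\delta)\|\psi\|$. Hence
$$
E\le C(\delta^2+\delta|\Omega|)\|\psi\|^2 .
$$
As $\Omega$ is bounded, $\|b\|/\|\psi\|\to0$. The sign symmetry gives $P_0\psi=0$, so (16) with $N=0$ yields $|\Omega|\le C(\delta^2+\delta|\Omega|)$. Thus $|\Omega|\le C\delta^2$. It follows that $\delta^2\|\psi\|^4\le C\|\psi\|_4^4\le C\delta^2\|\psi\|^2$, and so $\|f\|\le C$.

Let $\omega\ne0$ be a limit point of $m\Omega/\delta^2$. By Lemma 2(i), $\mathcal Ea\to B\ne0$ on a subsequence. Since $f_1=\mathcal J[(\mu-iU)\mathcal Ea]$, Lemma 2(ii) gives $B=S((\mu-iU)B,\omega)$. Then (10) implies
$$
|\omega|\,\|B_\phi\|\le m\max_{[0,1]}|U|\,\|B\|.
$$
All harmonics of $B$ are odd multiples of $m$, so $\|B_\phi\|\ge m\|B\|$. Therefore $|\omega|\le\max_{[0,1]}|U|$. ∎

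## 5. Radial profiles and the rotation law

*Proof of Theorem 3(a).* For $\sigma\ge0$ and complex $\lambda$, solve
$$
Dy''+(\mu-\lambda-iU-W)y=0,\qquad W=\min(3\sigma|y|^2/\rho,\ \mu+1),
$$
with $y(0)=0$ and $y'(0)=1$. The nonlinearity is uniformly Lipschitz in $y$, so $e(\sigma,\lambda)=y(1)$ is continuous. Restrict $\lambda$ to the rectangle $0\le\operatorname{Re}\lambda\le\mu$, $|\operatorname{Im}\lambda|\le\max|U|+1$. At a zero of $e$, multiplying by $y^*$ and integrating gives $\operatorname{Re}\lambda<\mu$ and $|\operatorname{Im}\lambda|\le\max|U|$. Zeros can therefore meet the boundary only on the imaginary axis.

At a zero with $\sigma>0$, put $\beta=\sqrt\sigma\,y$ and $A=|\beta|/\sqrt\rho$. The function $A$ vanishes at both ends. At its maximum,
$$
|\beta|''=\sqrt\rho\,\big(A''-A/(4\rho^2)\big)<0,
$$
whereas the equation gives $D|\beta|''\ge(W-\mu)|\beta|$. So $W<\mu$ there. Hence $3A^2<\mu$ everywhere, and the cutoff is inactive. The equation now bounds $\beta''$ independently of $\sigma$, and with it $\sqrt\sigma=-\int_0^1(1-\rho)\beta''d\rho$.

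For large $\sigma$ there are thus no zeros in the rectangle, and the winding number of $e$ around it is zero. For $\sigma=0$ the function $e$ is entire in $\lambda$. By hypothesis it has a zero inside the rectangle and none on the boundary, so the winding number is positive. Some $\sigma>0$ must therefore give a zero on the boundary, $\lambda=-i\omega$. This is a profile. ∎

*Proof of Theorem 3(b).* A profile satisfying (R1) persists under small changes of $(\mu,U)$, by the implicit function theorem with the normalization $\beta'(0)>0$. The operator $\mathcal A$ is self-adjoint apart from the term $i(\omega-U)$. Its eigenvalues thus have imaginary part at most $\max|U-\omega|$ in modulus. Hence (R2) involves finitely many $k$ and also persists. This proves openness.

For density we use the parametric form of the Sard–Smale theorem [16]. Let $\Phi(p,U)$ be a smooth map between open subsets of separable Banach spaces, Fredholm of index zero in $p$. If its total derivative is onto at every zero, then for a dense set of $U$ its derivative in $p$ is invertible at every zero.

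Take $\Phi$ to be the left side of (3), with values in $L^2$, where $p=(\beta,\omega)$, $\beta'(0)>0$, and $U$ is nonconstant. Invertibility in $p$ is then exactly (R1). The range of the total derivative is closed, and a function $w$ orthogonal to it satisfies $\operatorname{Im}(w^*\beta)=0$ and
$$
Dw''+(\mu-i\omega+iU)w-\frac3\rho(2|\beta|^2w+\beta^2w^*)=0,\qquad w(0)=w(1)=0 .
$$
Away from the finitely many zeros of $\beta$, write $w=\chi\beta$ with $\chi$ real. Multiply the equation by $\beta^*$, take the imaginary part and use (4). The result is $2D(\chi j)'=0$.

The function $\chi j=\operatorname{Im}(w^*\beta')$ is continuous and vanishes at $\rho=0$, so it vanishes identically. Since $U$ is nonconstant, (4) shows that $j\neq0$ on some interval. There $w=0$, and uniqueness for the initial value problem gives $w\equiv0$. The total derivative is onto.

Given $(\mu,U)$ with $\mu>\mu_1$, first move $\mu$ off the discrete set $\{\mu_k\}$. The hypothesis of (a) then survives small changes of $U$, so we can choose a nearby $U$ having a profile that satisfies (R1). Finally replace $(U,\omega)$ by $(U+c,\omega+c)$. This leaves $\beta$ and $\mathcal A$ unchanged, and (R2) fails for only countably many constants $c$. ∎

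*Proof of Theorem 3(c).* Minimize
$$
\int_0^1\Big[D\beta'^2+\frac{(\mu\rho-3\beta^2)^2}{6\rho}\Big]d\rho \tag{23}
$$
over real $\beta\in H_0^1$. For $\mu>D\pi^2$ a minimizer is nonzero. Its modulus $\beta_0$ also minimizes, solves (3) with $U=\omega=0$, and is positive in $(0,1)$.

At this solution, $\mathcal A$ acts on imaginary parts as $D\partial_\rho^2+\mu-3\beta_0^2/\rho$. This operator has the positive null function $\beta_0$, so zero is its largest eigenvalue and is simple. On real parts $\mathcal A$ has the additional term $-6\beta_0^2/\rho$ and is negative definite. Thus (R1) holds, and the profile continues smoothly in $\varepsilon$.

Along this branch, $\mathcal A$ changes by a bounded operator of size $O(\varepsilon)$. Its spectrum, apart from the simple zero, therefore stays in the open left half-plane. Complex conjugation of (3) shows that $\omega$ is odd in $\varepsilon$, and (4) gives the stated expansion. In particular $\omega\ne0$, so (R2) holds. ∎

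We now apply these results to the wall flow of [4], $u=u_0\exp[\xi(r-r_0)]$. It corresponds to $\varepsilon=u_0r_0^2$ and $U_1=e^{\Xi(\rho-1)}$, with $\Xi=\xi r_0$. Letting $r_0\to\infty$ and then $\varepsilon\to0$, we obtain
$$
\frac{m\Omega}{u_0}\to M(\mu,\Xi)=\frac{\int_0^1e^{\Xi(\rho-1)}\beta_0^2\,d\rho}{\int_0^1\beta_0^2\,d\rho}. \tag{24}
$$

Two limits of this formula are explicit. Substitute $\beta=\sqrt{\mu/3}\,y$ in (23) and divide by $\mu^2$. Trial functions approximating $\sqrt\rho$ show that the minimum tends to zero as $\mu\to\infty$. Hence $3\beta_0^2/\mu\to\rho$ in $L^2$, and
$$
M\to\frac{2(\Xi-1+e^{-\Xi})}{\Xi^2}\qquad(\mu\to\infty). \tag{25}
$$
For large $\Xi$ this gives $m\Omega\approx2u_0/(\xi r_0)$. It is the scaling proposed in [4], now with its coefficient and its dependence on the cell size and the number of arms.

If instead $\mu$ is fixed and the layer becomes thin, the flow acts where $\beta_0^2\sim\beta_0'(1)^2(1-\rho)^2$, with $\beta_0'(1)\ne0$. Then
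$$
M\sim\frac{2\beta_0'(1)^2}{\int_0^1\beta_0^2\,d\rho}\;\Xi^{-3}\qquad(\Xi\to\infty). \tag{26}
$$
The rotation is now proportional to $u_0\xi^{-3}$, and the estimate based on $\int u\,dr$ fails. The reason is that the waves are weak in the very layer where the flow is strong.

Equation (4) also quantifies the wavenumber frustration. Wherever $\beta\neq0$, the explicit spiral in (5) has radial wavenumber
$$
q=1+\frac{1}{Dr_0|\beta|^2}\int_0^\rho(U-\omega)|\beta|^2\,d\rho' .
$$
For an inward flow confined near the wall, $\omega<0$. The rolls are then compressed and drift inward throughout the quiet interior.

## 6. Conclusions

We have shown that a radial mean flow produces exact, rigidly rotating spirals in the Faraday model of [3,4], including one-armed spirals, without assuming a phase equation or a core structure. Their angular velocity obeys the weighted law (6), which to leading order does not depend on the nonlinear frequency shift or on the shape of the absorbing ramp. The earlier estimate is recovered in the limit (25) and is replaced by (26) for thin wall layers.

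The results hold in the near-onset limit (2), which does not include the strongly forced simulations of [4]. For strong scaled flows, existence in the full model is proved for an open dense set of parameters rather than for all of them. We give no convergence rate, and we expect convergence to be slow because the condition at the center comes from a logarithmic divergence. Stability of the spirals in the full two-dimensional model remains open, and the convection problem also discussed in [4] is not treated here.
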